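\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Hypothesis}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{\mathrm{p}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Regularized wave operators: a short proof]{Regularized wave operators for non-self-adjoint operators: a short proof}
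\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=H_0+CWC$ be a non-self-adjoint, relatively compact perturbation of a self-adjoint operator, with finitely many eigenvalues and finitely many spectral singularities, all of finite order. A theorem of Frantz asserts that the regularized wave operators $W_\pm(H,H_0)$ exist, are injective, and have dense range in the orthogonal complement of the generalized eigenvectors of $H^\star$. We give a short proof that uses no spectral decomposition of $H$ and no conjugation operator. One Hardy space estimate gives existence. The other assertions, and asymptotic completeness in the absence of spectral singularities, follow from two product formulas. The original statement omits a high-energy resolvent bound, without which it is false. We show that this bound is equivalent to the existence of the wave operators, so that assuming it loses no case.
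\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of $e^{-itH}$ when the Hamiltonian $H$ is not self-adjoint. Such Hamiltonians describe quantum systems with loss or gain, the standard example being the optical model of nuclear physics \cite{FPW}. Wave operators were constructed by Kato \cite{Ka66} for small smooth perturbations, by Kako and Yajima \cite{KY} locally in energy, and by Stepin \cite{St} for large perturbations whose weighted resolvent is bounded outside a neighborhood of the discrete spectrum. For dissipative operators, Faupin and Fr\"ohlich \cite{FaFro} related asymptotic completeness to the absence of \emph{spectral singularities}, the points of the essential spectrum where the limiting absorption principle fails.

Frantz \cite{Fr} treated non-dissipative operators $H=H_0+CWC$ with spectral singularities. He introduced the \emph{regularized wave operators}
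\begin{equation}\label{eq:def}
\begin{aligned}
W_\pm(H,H_0)&:=\slim_{t\to\pm\infty}e^{itH}\,r_\mp(H)\Pi\,e^{-itH_0},\\
W_\pm(H_0,H)&:=\slim_{t\to\pm\infty}e^{itH_0}\,r_\pm(H)\Pi\,e^{-itH},
\end{aligned}
\end{equation}
where the projection $\Pi$ removes the eigenvalues of $H$ and the rational function $r_\pm$ vanishes at the outgoing/incoming spectral singularities. His main theorem \cite[Theorem 3.3]{Fr} says that $W_\pm(H,H_0)$ exist, are injective, and have dense range in $\Hp(H^\star)^\perp$, where $\Hp(H^\star)$ is the span of the generalized eigenvectors of $H^\star$. His proof, the only one known to us, rests on the spectral theory of Faupin and Frantz \cite{FF}. It uses their regularized functional calculus, their resolution of the identity, and their descriptions of the absolutely continuous subspace and of the states that decay as $t\to\pm\infty$.

We show that none of these results is needed. With $r:=r_+r_-$, multiplying the limits \eqref{eq:def} in both orders gives
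\begin{equation}\label{eq:products}
W_\pm(H_0,H)\,W_\pm(H,H_0)=r(H_0),\qquad W_\pm(H,H_0)\,W_\pm(H_0,H)=r(H)\Pi.
\end{equation}
The first formula yields injectivity, and the second yields density of the range. Without spectral singularities $r=1$, and \eqref{eq:products} is asymptotic completeness.

The statement of the theorem needs one correction. The hypotheses of \cite{Fr} bound the weighted resolvent of $H$ only in a thin strip around the real axis. They give no bound as $\re z\to\infty$ at a larger distance from the axis, although the use of Parseval's identity in \cite[Lemma 4.5]{Fr} requires control there. In Appendix \ref{app} we exhibit an operator that satisfies all those hypotheses and for which $W_-(H,H_0)$ does not exist. The missing bound, \eqref{eq:HE} below, is automatic for Schr\"odinger operators. It is also \emph{necessary} for the wave operators to exist, so our proof applies whenever the conclusion of the theorem is true. Throughout, references to \cite{Fr} are to its arXiv version.

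\medskip

\emph{Notation}. We write $\Res_H(z)=(H-z)^{-1}$, $\Res_0(z)=(H_0-z)^{-1}$ and $\C^\pm=\{\pm\im z>0\}$. The open disk of center $a$ and radius $\varepsilon$ is $D(a,\varepsilon)$, and $\N=\{0,1,\dots\}$. Scalar products are linear in the second argument. The letter $c$ stands for constants independent of the vectors, times and spectral parameters involved. The words outgoing/incoming go with the upper/lower sign.

\section{Abstract setting}

\subsection{The model}

Let $H_0\ge0$ be self-adjoint on a complex separable Hilbert space $\Hi$, and put $\Sigma:=\sigma(H_0)$. Let $C$ and $W$ be bounded, with $C$ positive and injective and $C\Res_0(i)$ compact. We set
\[
H:=H_0+V,\qquad V:=CWC,\qquad Q(z):=C\Res_H(z)CW.
\]
Since $V$ is bounded, $\|e^{-itH}\|\le e^{|t|\|V\|}$, and a Neumann series gives
\begin{equation}\label{eq:neumann}
\|\Res_H(z)\|\le1\quad\text{if }\operatorname{dist}(z,\Sigma)\ge\|V\|+1.
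\end{equation}
By the analytic Fredholm theorem, $\Res_H$ is meromorphic on $\C\setminus\Sigma$. Its poles are the discrete eigenvalues of $H$. Away from them, the resolvent identity gives
\begin{equation}\label{eq:resolvent}
C\Res_H(z)=(\Id-Q(z))\,C\Res_0(z),\qquad (\Id-Q(z))^{-1}=\Id+C\Res_0(z)CW.
\end{equation}

\subsection{Spectral subspaces, spectral projection}

Let $\Hp(H)$ be the linear span of the spaces $\Ker(H-\lambda)^k$, $\lambda\in\C$, $k\ge1$, and define $\Hp(H^\star)$ likewise. We fix \emph{any} bounded projection $\Pi$ that commutes with $H$, has a finite-dimensional kernel, and vanishes on the generalized eigenspaces of the discrete eigenvalues. The principal parts of $\Res_H$ take their values in these eigenspaces, so
\begin{equation}\label{eq:holo}
z\mapsto\Res_H(z)\Pi\quad\text{extends holomorphically to }\C\setminus\Sigma.
\end{equation}

In \cite{Fr}, $\Pi$ is the projection onto $\Hp(H^\star)^\perp$ along the finite-dimensional space $\Hp(H)$, written $\Pi_{\mathrm p}(H^\star)^\perp$. A hypothesis involving a conjugation operator \cite[Hypothesis 4]{Fr} ensures there that these two invariant subspaces are complementary. That choice of $\Pi$ has the three properties above. So does the identity minus the Riesz projections of the discrete eigenvalues, when these are finitely many, and this choice needs no conjugation.

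\section{Assumptions and main results}

\subsection{Hypotheses}

\begin{assumption}[Limiting absorption principle for $H_0$]\label{h1}
The function $C\Res_0(z)C$ is bounded on $\C\setminus\R$.
\end{assumption}

By Kato's theory of smooth operators (\cite{Ka66}, or \cite[Theorems XIII.23 and XIII.25]{RS}), this implies that for all $u\in\Hi$,
\begin{equation}\label{eq:kato}
\int_\R\|Ce^{-itH_0}u\|^2\dd t+\sup_{\varepsilon\ne0}\int_\R\|C\Res_0(\lambda+i\varepsilon)u\|^2\dd\lambda\le c\|u\|^2,
\end{equation}
and, since $\Ran C$ is dense, that $H_0$ is purely absolutely continuous. In particular $H_0$ has no eigenvalue, $e^{-itH_0}\to0$ weakly as $t\to\pm\infty$, and $\Sigma$ is the essential spectrum of both $H_0$ and $H$.

\begin{assumption}[Eigenvalues of $H$]\label{h2}
The discrete spectrum of $H$ is finite.
\end{assumption}

Unlike \cite{Fr}, we assume nothing about embedded eigenvalues. The next definition is that of \cite{Fr}.

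\begin{definition}[Spectral singularities and their orders]\label{def:sing}
A point $\lambda\in\Sigma$ is outgoing/incoming regular if $Q(\lambda\pm i\varepsilon)$ has a norm limit $Q(\lambda\pm i0)$ as $\varepsilon\to0^+$. The point $\infty$ is outgoing/incoming regular if $Q(\lambda\pm i0)$ exists and stays bounded for all large $\lambda$. The other points of $\Sigma\cup\{\infty\}$ are the outgoing/incoming spectral singularities.

The order of a singularity $\lambda\in\Sigma$ is the least $\nu\in\N$ such that $(z-\lambda)^\nu Q(z)$ is bounded on some half-disk $D(\lambda,\varepsilon)\cap\C^\pm$. The order of a singularity at $\infty$ is the least $\nu\in\N$ such that $z^{-\nu}Q(z)$ is bounded on some half-strip $\{\re z>m,\ 0<\pm\im z<\varepsilon\}$.
\end{definition}

\begin{assumption}[Spectral singularities of $H$]\label{h3}
The set $\Sigma$ is a finite union of intervals. The spectral singularities are finite in number and of finite order. If a closed interval $I\subset\Sigma$ is free of outgoing/incoming singularities ($\infty$ included, when $I$ is unbounded), then $Q$ is bounded on $\{\re z\in I,\ 0<\pm\im z<\varepsilon\}$ for some $\varepsilon>0$.
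\end{assumption}

This is \cite[Hypothesis 3]{Fr} as it is read in the local limiting absorption principle of \cite[Section 3.1]{Fr}, where $\Sigma$ is written as a finite union of intervals and the two half-planes are treated separately. With infinitely many intervals the theorem would fail, see Appendix \ref{app:bands}.

Fix $z_0\in\rho(H)\setminus\R$. Let $\lambda_j^\pm\in\Sigma$ be the outgoing/incoming singularities and $\nu_j^\pm$ their orders. Let $\nu_\infty^\pm$ be the order of $\infty$, taken to be $0$ if $\infty$ is regular. (Larger exponents would do equally well.) The regularizing functions are
\[
r_\pm(z):=(z-z_0)^{-\nu_\infty^\pm}\prod_j\Big(\frac{z-\lambda_j^\pm}{z-z_0}\Big)^{\nu_j^\pm},\qquad r:=r_+r_-.
\]
Each is a non-zero polynomial in $(z-z_0)^{-1}$, and $r_\pm(H)$, $r(H)$ are the same polynomials in $\Res_H(z_0)$. The high-energy bound mentioned in the introduction is the following: for both signs and every $\varepsilon>0$,
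\begin{equation}\label{eq:HE}\tag{HE}
\limsup_{|z|\to\infty,\ \pm\im z\ge\varepsilon}|r_\pm(z)|\,\|Q(z)\|<\infty.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{h1}--\ref{h3}.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:HE} holds, then $W_\pm(H,H_0)$ exist and are injective, and the closure of their range is $\Hp(H^\star)^\perp$.
\item Conversely, if $W_+(H,H_0)$ and $W_-(H,H_0)$ exist, then \eqref{eq:HE} holds.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 3.3]{Fr}, and part (ii) shows that \eqref{eq:HE} is a consequence of its conclusion. The same argument gives \cite[Theorems 3.4 and 3.5]{Fr}.

\begin{theorem}\label{thm:complete}
Assume Hypotheses \ref{h1}--\ref{h3} and \eqref{eq:HE}, and that $H$ has no spectral singularity, so that $r_\pm=1$. Then $W_\pm(H,H_0)$ are asymptotically complete, that is, they are bijections from $\Hi$ onto $\Hp(H^\star)^\perp$. Moreover, for some $m>0$,
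\[
m^{-1}\|u\|\le\|e^{-itH}u\|\le m\|u\|,\qquad t\in\R,\quad u\in\Hp(H^\star)^\perp.
\]
\end{theorem}

We do not discuss the local wave operators that are also studied in \cite{Fr}.

\subsection{Applications to Schr\"odinger operators}

By \eqref{eq:resolvent}, the bound \eqref{eq:HE} holds as soon as $\|C\Res_0(z)C\|\to0$ when $|z|\to\infty$. This is the case if $H_0$ is bounded. It is also the case for $H_0=-\Delta$ and $C=\langle x\rangle^{-\delta}$ with $\delta>1$, where this norm is $O(|z|^{-1/2})$ by \cite[Appendix A]{Ag}. The application in \cite[Section 3.3]{Fr}, to bounded compactly supported complex potentials in odd dimension $d\ge3$, therefore requires no further assumption.

\subsection{Organization of the paper and main ingredients}

Theorem \ref{thm:main} is proved in Section \ref{sec:wave} and Theorem \ref{thm:complete} in Section \ref{sec:complete}. The appendix contains only counterexamples and is not used in the proofs. Besides \eqref{eq:kato}, we need two classical theorems.

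\emph{The Paley--Wiener theorem} \cite[Section 1.8]{ABHN}. Let $f:\C^\pm\to\Hi$ be holomorphic, with $M:=\sup_{\varepsilon>0}\int_\R\|f(\lambda\pm i\varepsilon)\|^2\dd\lambda<\infty$. Then $f(z)=\int_0^\infty e^{\pm itz}\varphi(t)\dd t$ for some $\varphi$ with $2\pi\int_0^\infty\|\varphi(t)\|^2\dd t=M$.

\emph{Vitali's theorem} \cite[Appendix A]{ABHN}. Consider a uniformly bounded sequence of holomorphic functions from a connected open set $U$ to a Banach space. If it converges on a set with an accumulation point in $U$, then it converges uniformly on compact subsets of $U$.

Several ideas are borrowed. Deriving wave operators from smoothing estimates is Kato's method \cite{Ka66}, and \eqref{eq:products} is an instance of the chain rule for wave operators with identifications \cite{Ka67}. When $r=1$, the Hardy space argument of Lemma \ref{lem:smooth} and the formulas \eqref{eq:products} are in Stepin \cite[Lemma 1 and Theorem 1]{St}, and \cite{Fr} obtains asymptotic completeness by the chain rule. The statement of Lemma \ref{lem:smooth}, the comparison of $r_\pm(H)$ with $r_\pm(z)$, and the compactness of $r(H)-r(H_0)$ come from \cite{Fr}. Our contribution to the proof is to replace the interval-by-interval estimates of \cite{Fr} by one inequality on a half-plane, and to replace the results of \cite{FF} by \eqref{eq:products}.

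\section{The wave operators}\label{sec:wave}

We assume Hypotheses \ref{h1}--\ref{h3} and, except in Section \ref{sec:necessity}, the bound \eqref{eq:HE}. We put
\[
A_\pm:=r_\pm(H)\Pi,
\]
and we fix a finite union $K\subset\C\setminus\Sigma$ of closed disks centered at $z_0$ and at the discrete eigenvalues of $H$. The functions $r_\pm$ are bounded outside $K$.

\subsection{Preliminary results}

The first lemma merges the local bounds into one. The proof of Theorem \ref{thm:main}(i) uses Hypothesis \ref{h3} and \eqref{eq:HE} nowhere else. It is therefore valid for an arbitrary $\Sigma$ if \eqref{eq:global} is taken as the hypothesis.

\begin{lemma}\label{lem:global}
We have
\begin{equation}\label{eq:global}
\sup_{z\in\C^\pm\setminus K}|r_\pm(z)|\,\|C\Res_H(z)C\|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:resolvent} and Hypothesis \ref{h1}, it suffices to bound $r_\pm Q$. By compactness, it suffices to do so near each point $a$ of the closure of $\C^\pm\setminus K$ in $\C\cup\{\infty\}$. This is immediate from Hypothesis \ref{h3} and Definition \ref{def:sing} if $a\in\rho(H)$, if $a\in\Sigma$ is singular, or if $a$ is a regular interior point of $\Sigma$. For $a=\infty$ and $\Sigma$ bounded, use \eqref{eq:neumann}. For $a=\infty$ and $\Sigma$ unbounded, Hypothesis \ref{h3} covers a half-strip $\{\re z>m,\ 0<\pm\im z<\varepsilon\}$, \eqref{eq:HE} covers $\pm\im z\ge\varepsilon$, and \eqref{eq:neumann} covers the remaining large $z$.

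The last case is a regular boundary point $a$ of $\Sigma$, say with a gap on its left. Hypothesis \ref{h3} covers $\re z\ge a$. For $\re z\le a$ we use Montel's scaling argument. The function $F:=(\Id-Q)^{-1}=\Id+C\Res_0CW$ is bounded and holomorphic on $\C\setminus\Sigma$. As $s\to0^+$, the operators $\Id-Q(a\pm is)$ converge and their inverses stay bounded, so $F(a\pm is)$ tends to an invertible operator $F_a$. By Vitali's theorem on $D(0,2)\setminus[0,2)$, we get $F(a+s\omega)\to F_a$ uniformly for $|\omega|=1$, $\re\omega\le0$. Hence $Q=\Id-F^{-1}$ is bounded near $a$ in $\re z\le a$.
\end{proof}

The next lemma is the only estimate on the dynamics that we need.

\begin{lemma}\label{lem:smooth}
For all $u\in\Hi$,
\[
\int_0^\infty\|Ce^{\mp itH}A_\pm u\|^2\dd t\le c\|u\|^2,\qquad
\int_0^\infty\|C(e^{\mp itH}A_\pm)^\star u\|^2\dd t\le c\|u\|^2.
\]
\end{lemma}

\begin{proof}
Let $B:=\Res_H(z_0)$ and $w:=(z-z_0)^{-1}$. The difference $r_\pm(H)-r_\pm(z)$ equals $B-w$ times a polynomial in $B$ and $w$, and $\Res_H(z)(B-w)=-wB$. Therefore
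\begin{equation}\label{eq:difference}
\big\|\Res_H(z)\big(r_\pm(H)-r_\pm(z)\big)\big\|\le\frac{c}{1+|z|},\qquad z\in\C^\pm\setminus K.
\end{equation}
Let $f(z):=C\Res_H(z)A_\pm u$. By \eqref{eq:resolvent},
\[
f(z)=r_\pm(z)(\Id-Q(z))\,C\Res_0(z)\Pi u+C\Res_H(z)\big(r_\pm(H)-r_\pm(z)\big)\Pi u,
\]
so \eqref{eq:global} and \eqref{eq:difference} give, on $\C^\pm\setminus K$,
\begin{equation}\label{eq:pointwise}
\|f(z)\|\le c\,\|C\Res_0(z)\Pi u\|+\frac{c\,\|u\|}{1+|z|}.
\end{equation}
By \eqref{eq:holo}, $f$ is holomorphic on $\C\setminus\Sigma$ and bounded by $c\|u\|$ on the compact set $K$. Thus \eqref{eq:pointwise} holds on all of $\C^\pm$. By \eqref{eq:kato} and the Paley--Wiener theorem, $f(z)=\int_0^\infty e^{\pm itz}\varphi(t)\dd t$ with $\|\varphi\|_{L^2}\le c\|u\|$. On the other hand,
\begin{equation}\label{eq:laplace}
\Res_H(z)A_\pm u=\pm i\int_0^\infty e^{\pm itz}e^{\mp itH}A_\pm u\dd t,\qquad\pm\im z>\|V\|.
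\end{equation}
Uniqueness of Laplace transforms gives $\varphi(t)=\pm iCe^{\mp itH}A_\pm u$ almost everywhere, which proves the first inequality.

The argument used only \eqref{eq:holo} and \eqref{eq:global}. Taking adjoints, both hold for $H^\star=H_0+CW^\star C$, with $\Pi$, $r_\pm(z)$, $\C^\pm$ and $K$ replaced by $\Pi^\star$, $\overline{r_\pm(\bar z)}$, $\C^\mp$ and the mirror image of $K$. This gives the second inequality.
\end{proof}

\subsection{Existence of the regularized wave operators}

\begin{proposition}\label{prop:exist}
The four limits \eqref{eq:def} exist and satisfy \eqref{eq:products}.
\end{proposition}

\begin{proof}
We treat $t\to+\infty$. For $t\to-\infty$, exchange $A_+$ and $A_-$ and integrate over negative times. Put
\[
\Omega(t):=e^{itH}A_-e^{-itH_0},\qquad Z(t):=e^{itH_0}e^{-itH}A_+.
\]
For $0\le s\le t$ and $u,v\in\Hi$ we have, by differentiation if $u\in\mathcal D(H_0)$ and by density in general,
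\begin{align*}
\langle v,(\Omega(t)-\Omega(s))u\rangle&=i\int_s^t\big\langle C(e^{i\tau H}A_-)^\star v,\,WCe^{-i\tau H_0}u\big\rangle\dd\tau,\\
\langle v,(Z(t)-Z(s))u\rangle&=-i\int_s^t\big\langle Ce^{-i\tau H_0}v,\,WCe^{-i\tau H}A_+u\big\rangle\dd\tau.
\end{align*}
By Lemma \ref{lem:smooth} and \eqref{eq:kato}, the factors containing $v$ have $L^2$ norm at most $c\|v\|$. Hence
\[
\|(\Omega(t)-\Omega(s))u\|^2\le c\int_s^\infty\!\|Ce^{-i\tau H_0}u\|^2\dd\tau,\quad
\|(Z(t)-Z(s))u\|^2\le c\int_s^\infty\!\|Ce^{-i\tau H}A_+u\|^2\dd\tau.
\]
By the same two estimates, the right-hand sides tend to $0$ as $s\to\infty$. So the strong limits exist.

Strongly convergent sequences are uniformly bounded, so their limits can be multiplied. Since $A_+A_-=A_-A_+=r(H)\Pi$ commutes with $e^{itH}$,
\[
\Omega(t)Z(t)=r(H)\Pi,\qquad Z(t)\Omega(t)=r(H_0)+e^{itH_0}\big(r(H)\Pi-r(H_0)\big)e^{-itH_0}.
\]
The operators $\Pi-\Id$ and $\Res_H(z_0)-\Res_0(z_0)=-\Res_H(z_0)V\Res_0(z_0)$ are compact, hence so is $r(H)\Pi-r(H_0)$. As $e^{-itH_0}\to0$ weakly, the last term tends to $0$ strongly, and \eqref{eq:products} follows.
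\end{proof}

\subsection{Properties of the wave operators}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write $\Omega:=W_\pm(H,H_0)$ and $Z:=W_\pm(H_0,H)$. The operator $Z\Omega=r(H_0)$ is injective, because $r$ has finitely many zeros and $H_0$ has no eigenvalue. So $\Omega$ is injective. It remains to show that $\Ker\Omega^\star=\Hp(H^\star)$.

Shifting the time in \eqref{eq:def} gives
\begin{equation}\label{eq:intertwine}
e^{itH}\Omega=\Omega e^{itH_0},\qquad t\in\R,
\end{equation}
whence $\Omega^\star H^\star\subset H_0\Omega^\star$. If $(H^\star-\lambda)^kv=0$, then $(H_0-\lambda)^k\Omega^\star v=0$, and so $\Omega^\star v=0$.

Conversely, let $\Omega^\star v=0$. Then $r(H)^\star\Pi^\star v=(\Omega Z)^\star v=0$, so a non-zero polynomial in $(H^\star-\bar z_0)^{-1}$ annihilates $\Pi^\star v$. Another one annihilates $v-\Pi^\star v$, which lies in the finite-dimensional invariant subspace $\Ker\Pi^\star$. Therefore $v$ is a sum of generalized eigenvectors of $(H^\star-\bar z_0)^{-1}$, and these are the generalized eigenvectors of $H^\star$.
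\end{proof}

\subsection{Necessity of the high-energy bound}\label{sec:necessity}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $W_\mp(H,H_0)$ exists, then $\sup_{t\ge0}\|e^{\mp itH}A_\pm\|<\infty$ by the uniform boundedness principle. So \eqref{eq:laplace} extends analytically to $\C^\pm\cap\rho(H)$, and $\|\Res_H(z)A_\pm\|\le c/|\im z|$ there. By \eqref{eq:difference}, whose proof did not use \eqref{eq:HE}, the function $r_\pm(z)\Res_H(z)\Pi$ is bounded for $\pm\im z\ge\varepsilon$, $z\notin K$. Finally $\Res_H(z)(\Id-\Pi)\to0$ as $|z|\to\infty$, since $\Ker\Pi$ is a finite-dimensional invariant subspace. This proves \eqref{eq:HE}.
\end{proof}

\section{Asymptotic completeness}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Since $r=1$, \eqref{eq:products} reads $Z\Omega=\Id$ and $\Omega Z=\Pi$. Having a bounded left inverse, $\Omega$ has closed range, and this range is $\Hp(H^\star)^\perp$ by Theorem \ref{thm:main}. For $u$ in it, $u=\Omega Zu$, and \eqref{eq:intertwine} gives $e^{-itH}u=\Omega e^{-itH_0}Zu\in\Ran\Omega$. This yields the upper bound with $m=\|\Omega\|\|Z\|$. Applying the upper bound to $e^{-itH}u$ at time $-t$ yields the lower bound.
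\end{proof}

\appendix

\section{Two counterexamples}\label{app}

Both examples are built from the free Jacobi matrix $(hu)_n=u_{n+1}+u_{n-1}$ on $\ell^2(\N)$, with $u_{-1}=0$. Its spectrum is $[-2,2]$. Let $(\delta_n)$ be the canonical basis, $P$ the orthogonal projection onto $\C\delta_0$, and $\kappa:=\operatorname{diag}(2^{-n})$. For $z\notin[-2,2]$, define $\zeta=\zeta(z)$ by $z=\zeta+\zeta^{-1}$ and $|\zeta|<1$. Then
\[
\langle\delta_m,(h-z)^{-1}\delta_n\rangle=\frac{\zeta^{|m-n|}-\zeta^{m+n+2}}{\zeta-\zeta^{-1}}=-\sum_{l=0}^{\min(m,n)}\zeta^{|m-n|+2l+1}.
\]
Hence $g(z):=\kappa(h-z)^{-1}\kappa$ is a norm-continuous function of $\zeta$ on the closed unit disk. In particular, $g$ is bounded and uniformly continuous on each of $\C^\pm$, and vanishes at infinity.

\subsection{The high-energy bound can fail}

\begin{proposition}
There is an operator $H$ satisfying Hypotheses \ref{h1}--\ref{h3}, with no eigenvalue and no spectral singularity, such that $\|e^{-itH}\|\ge e^t$ for $t\ge0$. It also satisfies \cite[Hypothesis 4]{Fr}: some conjugation $J$ commutes with $H_0$ and $C$ and has $JW=W^\star J$.
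\end{proposition}

Here $\Pi=\Id$ and $r_\pm=1$, so $W_-(H,H_0)$ does not exist, by the uniform boundedness principle. The idea is to hide in $H$ a direct summand with empty spectrum.

\begin{proof}
\emph{Step 1: the summand.} On $E:=L^2(0,1)$, consider the fractional integrals
\[
(I^\alpha f)(x)=\frac1{\Gamma(\alpha)}\int_0^x(x-y)^{\alpha-1}f(y)\dd y,\qquad\re\alpha>0.
\]
It is classical that they form a holomorphic $C_0$-semigroup $e^{-\alpha L}$, whose boundary values form a $C_0$-group $e^{-itL}$ with $\|e^{-itL}\|\le e^{\pi|t|/2}$; see \cite{Ko} and \cite[Section 23.16]{HP}. For $\alpha>0$, $I^\alpha$ is compact and $\|I^\alpha\|\le1/\Gamma(\alpha+1)$. So $(L-z)^{-1}=\int_0^\infty e^{\alpha z}I^\alpha\dd\alpha$ exists and is compact for every $z\in\C$.

Differentiating $\|e^{-itL}f\|^2$ at $t=0$ gives $|\im\langle f,Lf\rangle|\le\frac\pi2\|f\|^2$ on $\mathcal D(L)$. Thus $L=L_1+iL_2$, with $L_1$ symmetric and $L_2$ self-adjoint of norm at most $\pi/2$. By bounded perturbation, $iL_1$ generates a group, $-L_1$ generates a semigroup, and $L_1$ has compact resolvent. In particular $L_1$ is self-adjoint and bounded below.

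Consecutive eigenvalues of $L_1$ are at most $4$ apart. Otherwise some contour at distance at least $2$ from $\sigma(L_1)$ would enclose an eigenvalue. The corresponding Riesz projection of $L_1+isL_2$ would have constant non-zero rank for $0\le s\le1$, contradicting $\sigma(L)=\emptyset$.

Put $T_1:=L_1+b$, with $b\in\R$ such that $T_1\ge2$, and put $T_2:=L_2+3\ge1$. Then $T:=T_1+iT_2$ has empty spectrum, and $\im\langle f,Tf\rangle\ge\|f\|^2$ gives
\begin{equation}\label{eq:T}
\|(T-z)^{-1}\|\le2\quad(\im z\le\tfrac12),\qquad\|e^{-itT}f\|\ge e^t\|f\|\quad(t\ge0).
\end{equation}
The conjugation $(jf)(x):=\overline{f(1-x)}$ satisfies $jI^\alpha j=(I^\alpha)^\star$ for $\alpha>0$. So $jLj=L^\star$, and $j$ commutes with $T_1$ and $T_2$.

\emph{Step 2: the operator $H$.} On $\Hi:=\ell^2(\N)\otimes E$, let
\[
H_0:=h\otimes\Id+\Id\otimes T_1,\qquad C:=\kappa\otimes\Id,\qquad W:=iP\otimes T_2-2S\otimes\Id,
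\]
where $S$ exchanges $\delta_0$ and $\delta_1$ and annihilates the other $\delta_n$. Then $H_0\ge0$, and $C\Res_0(i)$ is compact because $\kappa\otimes T_1^{-1}$ is. If $a_k$ are the eigenvalues of $T_1$, then $\Sigma=\bigcup_k[a_k-2,a_k+2]$ is a half-line. The function $C\Res_0(z)C=\bigoplus_kg(z-a_k)$ is bounded and uniformly continuous on $\C^\pm$. For $J$ we take the tensor product of complex conjugation and $j$.

The perturbation $CWC=iP\otimes T_2-S\otimes\Id$ cuts the bond between the sites $0$ and $1$. After relabeling the sites $n\ge1$, we obtain
\[
H=T\oplus H_0,\qquad C\Res_H(z)C=(T-z)^{-1}\oplus\tfrac14C\Res_0(z)C.
\]
So $H$ has no eigenvalue. By \eqref{eq:T}, $Q$ is bounded on $\{0<|\im z|<\frac12\}$, and it has norm limits from both sides at every real point. Thus Hypothesis \ref{h3} holds with no spectral singularity, while $\|e^{-itH}\|\ge e^t$ for $t\ge0$.
\end{proof}

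\subsection{Infinitely many intervals}\label{app:bands}

We check that the first sentence of Hypothesis \ref{h3} cannot be deleted. Let $\gamma_k:=i(1-1/k)$ and, on $\bigoplus_{k\ge2}\ell^2(\N)$, let
\[
H_0:=\bigoplus_k(2^{-k}+8^{-k}h),\qquad C:=\bigoplus_k8^{-k/2}\kappa,\qquad W:=\bigoplus_k\gamma_kP.
\]
Then $C$ is compact, complex conjugation serves as $J$, and \eqref{eq:HE} holds because $H_0$ is bounded. The set $\Sigma$ consists of $0$ and a sequence of disjoint intervals. An eigenvector of $h+\gamma_kP$ would be a multiple of $(\zeta^n)_n$ with $|\zeta|<1$ and $\gamma_k\zeta=1$, so $H$ has no eigenvalue. With $\xi_k:=8^k(z-2^{-k})$,
\[
C\Res_0(z)C=\bigoplus_kg(\xi_k),\qquad Q(z)=\bigoplus_k\frac{\gamma_k\,g(\xi_k)P}{1-\gamma_k\zeta(\xi_k)}.
\]
Each block of $Q$ is bounded and continuous up to the real axis from either side. If $\re z$ stays in one connected component of $\Sigma$, the blocks tend to $0$ uniformly as $k\to\infty$. So there is no spectral singularity, and all the other requirements of Hypotheses \ref{h1}--\ref{h3} hold.

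If $W_-(H,H_0)$ existed, $e^{-itH}$ would be uniformly bounded for $t\ge0$. We would then have $\im z\,\|(h+\gamma_kP-z)^{-1}\|\le c$ for all $k$ and all $z\in\C^+$. But for $\zeta(z)=-is$ with $0<s<1$,
\[
\im z\,\|(h+\gamma_kP-z)^{-1}\delta_0\|=\frac{\im z\,\|(h-z)^{-1}\delta_0\|}{|1-\gamma_k\zeta(z)|}=\frac{\sqrt{1-s^2}}{1-(1-1/k)s},
\]
which is unbounded when we let $k\to\infty$ and then $s\to1$.

\end{document}
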